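\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Elastic response of [111]-tunneling impurities\\ in arbitrary static strain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the dynamic elastic susceptibility of a [111] tunneling impurity in a static shear strain of arbitrary size and direction. Earlier dynamic theories cover the unstrained site and a weak dipolar asymmetry. We show that all one-phonon rates and spectral weights are elementary functions of the roots of two quartic equations. The resulting susceptibility has six relaxation rates. It remains valid through all level degeneracies, and it contains the known biexponential law and the asymmetric two-level system as limits. Unlike dipolar asymmetry, random shear strain cannot suppress the relaxation peak. For strain energies small compared with temperature and tunnel energy, a fraction between $1/3$ and $7/12$ of the Debye relaxation survives. This fraction is exactly $1/2$ for Gaussian or Lorentzian disorder, for which we also obtain the full line shape. Strain and asymmetry together give a further slow relaxation of the impurity's parity. Finally, for any strain distribution the low-temperature loss is activated, with an energy of at least half the tunnel energy.
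\end{abstract}

\section{Introduction}

Lithium and cyanide ions in potassium chloride have eight equivalent positions along the body diagonals. Tunneling between them produces two singlets and two triplets, with a spacing $\Delta$ of order 1~K \cite{Gomez,Nara}. The triplets carry elastic quadrupole moments, so the impurity damps sound even at a perfectly cubic site.

The dynamic theory of this damping is due to Nalbach, Terzidis, Topp and W\"urger \cite{NTTW}. They found one Debye term for each triplet, and showed that the slower one explains the loss peak of dilute KCl:CN. They included a dipolar asymmetry to second order and left static strains aside. Nalbach and Schechter \cite{NS} added further tunneling paths and strong phonon dressing, again for an unbiased site.

Less is known about the strained impurity. Its levels have been obtained for stress along symmetry axes \cite{Gomez,NT}, whereas a general direction was regarded in Ref.~\cite{NT} as not analytically solvable. One-phonon reorientation rates under stress are known when tunneling is a small perturbation \cite{Sussmann,Pirc}. For the related [100] defect, Thesen et al.\ \cite{Thesen} averaged the static dielectric response over random strains, and inferred strain energies as large as the tunnel splitting.

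Strain splits the triplets in first order, while asymmetry does so only in second order. With the parameters of Ref.~\cite{NTTW}, a residual shear of $3\times10^{-8}$ already matches the splitting considered there. The purpose of this paper is to obtain the response without any expansion in the strain. As in Ref.~\cite{NTTW}, we consider independent impurities and treat the phonons in the Born--Markov approximation.

In Sec.~2 we solve the static problem. Section~3 gives the response function, Eq.~(\ref{main}), and its consequences for disordered samples. Section~4 relates these to KCl:CN, and Sec.~5 is a summary. Three longer derivations are given in appendices. We put $\hbar=k_{\rm B}=1$ and $\beta=1/T$.

\section{Theory}

\subsection{Parity sectors of a [111]-impurity}

We use the pseudospin products $A_{\alpha\beta\gamma}=\sigma^1_\alpha\otimes\sigma^2_\beta\otimes\sigma^3_\gamma$ of Ref.~\cite{NTTW}, where the $\sigma_z^i=\pm1$ give the impurity position. Tunneling along edges, face diagonals and space diagonals is described by
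\begin{equation}\label{HT}
H_T=-\frac{\Delta}{2}(A_{x00}+A_{0x0}+A_{00x})
-\frac{\Delta_f}{2}(A_{xx0}+A_{x0x}+A_{0xx})-\frac{\Delta_r}{2}A_{xxx}.
\end{equation}
Shear strain couples to $Q_1=A_{0zz}$, $Q_2=A_{z0z}$ and $Q_3=A_{zz0}$. Its static part gives
\begin{equation}
V=\sum_{\mu=1}^3\varepsilon_\mu Q_\mu ,
\end{equation}
where $\varepsilon_3=2\gamma\epsilon_{12}$, etc., with the deformation potential $\gamma$ and the strain tensor $\epsilon_{ij}$.

Both $H_T$ and the $Q_\mu$ commute with the parity $A_{xxx}$ \cite{NT}. Let ${\bf t}_a$, $a=1,\dots,4$, be the corners $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$. In the sector of parity $\pm$ we define
\begin{equation}
|a\rangle=\frac{|{\bf t}_a\rangle\pm|-{\bf t}_a\rangle}{\sqrt2},\qquad
P_a=|a\rangle\langle a|,\qquad |s\rangle=\frac12\sum_a|a\rangle .
\end{equation}
Then $Q_\mu=\sum_a t_{a\mu}P_a$. Since ${\bf t}_a\cdot{\bf t}_b=4\delta_{ab}-1$, we have
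\begin{equation}\label{compl}
\sum_\mu Q_\mu\otimes Q_\mu=4\sum_aP_a\otimes P_a-1\otimes1 .
\end{equation}

The three edges starting at ${\bf t}_a$ end at the points $-{\bf t}_b$ with $b\ne a$, and the three face diagonals end at the points ${\bf t}_b$. The Hamiltonian $H_T+V$ of each sector is therefore a diagonal matrix plus a matrix of rank one,
\begin{equation}\label{Hpm}
H_\pm=\sum_ae_aP_a-2D_\pm|s\rangle\langle s|+c_\pm .
\end{equation}
Here $e_a=\boldsymbol\varepsilon\cdot{\bf t}_a$, $D_\pm=\Delta_f\pm\Delta$ and $c_\pm=(D_\pm\mp\Delta_r)/2$. We assume $D_\pm\neq0$ and usually drop the sector index.

\subsection{Phonon coupling}

The thermal strain gives $H_{SB}=\sum_\mu Q_\mu B_\mu$. By cubic symmetry the three phonon fields $B_\mu$ are uncorrelated and have the same spectrum,
\begin{equation}\label{R}
R(E)=\int dt\,e^{iEt}\langle B_\mu(t)B_\mu\rangle=\frac{\alpha E^3}{1-e^{-\beta E}} .
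\end{equation}
This is the golden-rule rate for a unit matrix element and an energy release $E$ of either sign. The rate constant of Ref.~\cite{NTTW} is $\Gamma_0=\alpha(2\Delta)^3$.

\subsection{Levels in a static strain}

Write the energies of a sector as $\lambda_k+c$, with real orthonormal eigenvectors $\psi_k(a)$. Put
\[
u_k=\langle s|\psi_k\rangle,\qquad w_k=u_k^2,\qquad \omega_{kl}=\lambda_k-\lambda_l ,
\]
so that $\sum_kw_k=1$. The eigenvalue equation reads
\begin{equation}\label{eig}
(e_a-\lambda_k)\,\psi_k(a)=Du_k .
\end{equation}
For distinct $e_a$ it gives the usual equations of a rank-one problem \cite{Golub},
\begin{equation}\label{sec}
\frac D2\sum_a\frac1{e_a-\lambda_k}=1,\qquad
\frac1{w_k}=\sum_a\frac{D^2}{(e_a-\lambda_k)^2}.
\end{equation}
The first is a quartic whose roots interlace the $e_a$. Coinciding $e_a$ are obtained as limits.

The dynamics involves the overlaps $G_{kl}=\sum_a\psi_k(a)^2\psi_l(a)^2$. By (\ref{compl}),
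\begin{equation}\label{QG}
\sum_\mu (Q_\mu)_{kk}(Q_\mu)_{ll}=4G_{kl}-1,\qquad
\sum_\mu (Q_\mu)_{kl}^2=4G_{kl}\quad(k\ne l).
\end{equation}
Multiply (\ref{eig}) by $\psi_l(a)$ and subtract the same equation with $k$ and $l$ exchanged. This gives
\[
\omega_{kl}\,\psi_k(a)\psi_l(a)=D\,[u_l\psi_k(a)-u_k\psi_l(a)] .
\]
Squaring, summing over $a$ and using orthonormality, we obtain
\begin{equation}\label{G}
\omega_{kl}^2\,G_{kl}=D^2(w_k+w_l)\quad(k\ne l),\qquad
G_{kk}=1-\sum_{l\ne k}G_{kl}.
\end{equation}
The second relation is completeness.

Thus the eigenvectors drop out of the problem. Moreover, $G_{kl}\le1$ implies
\begin{equation}\label{dark}
|u_k|\le|\omega_{kl}/D|\qquad\mbox{for every }l\ne k .
\end{equation}
Two levels can come close only if both are nearly orthogonal to $|s\rangle$.

\section{Elastic response function}

We calculate
\begin{equation}
\chi(\omega)=\frac13\sum_\mu\, i\int_0^\infty dt\,e^{i\omega t}\langle[Q_\mu(t),Q_\mu]\rangle .
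\end{equation}
If the disorder is cubic on average, the mean of $\chi$ governs every shear mode of $T_{2g}$ symmetry. The internal friction is $Q^{-1}=C\,\overline{\chi''}$ and the relative change of sound velocity is $-C\,\overline{\chi'}/2$. The constant $C$ is proportional to the impurity density and to $\gamma^2$ \cite{NTTW}.

\subsection{Dynamic perturbation theory}

By (\ref{QG}), the rate from level $k$ to level $l$ is $4G_{kl}R(\omega_{kl})$. Inserting (\ref{G}), we find
\begin{equation}\label{W}
W_{k\to l}=\kappa\,(w_k+w_l)\,\nu(\omega_{kl}),\qquad
\nu(E)=\frac{E}{1-e^{-\beta E}},\qquad \kappa=4\alpha D^2 .
\end{equation}
The small parameter of the theory is $\kappa$. It equals $\Gamma_0/2\Delta$ if $\Delta_f=0$. We define
\begin{equation}
\gamma_k=\sum_{l\ne k}W_{k\to l},\qquad \gamma_{kl}=\frac{\gamma_k+\gamma_l}2,\qquad
({\sf W}x)_k=\sum_{l\neq k}W_{k\to l}(x_k-x_l).
\end{equation}
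Since $R(0)=0$, there is no pure dephasing. In the secular approximation, diagonal observables evolve with $e^{-{\sf W}t}$, and the coherence $\rho_{kl}$ evolves with $e^{-(i\omega_{kl}+\gamma_{kl})t}$.

Let $p_k$ be the Boltzmann weights, normalized over all eight levels. A static perturbation $-Q_\mu$ changes the equilibrium state, to first order, by
\[
\delta\rho_{kk}=\beta p_k\left[(Q_\mu)_{kk}-\langle Q_\mu\rangle\right],\qquad
\delta\rho_{kl}=(Q_\mu)_{kl}\,\frac{p_l-p_k}{\omega_{kl}} .
\]
The relaxation function $\Phi_\mu(t)={\rm tr}\,[Q_\mu\delta\rho(t)]$ determines the susceptibility through $\Phi_\mu(0)+i\omega\int_0^\infty dt\,e^{i\omega t}\Phi_\mu(t)$. We sum over $\mu$ with (\ref{QG}) and note that ${\sf W}$ annihilates constants. For $\omega\ne0$ this gives our main result,
\begin{equation}\label{main}
\chi(\omega)=\frac43\sum_\pm\left\{
\beta\sum_{k,l}p_k\left[\frac{\sf W}{{\sf W}-i\omega}\right]_{kl}G_{lk}
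+\sum_{k\ne l}G_{kl}\,\frac{p_l-p_k}{\omega_{kl}}\,
\frac{\gamma_{kl}+i\omega_{kl}}{\gamma_{kl}+i(\omega_{kl}-\omega)}\right\}.
\end{equation}
Every quantity in it is given by (\ref{sec}), (\ref{G}) and (\ref{W}). The first term consists of six Debye peaks, whose rates are the three nonzero eigenvalues of ${\sf W}$ in each sector. The second term contains the van Vleck response and the absorption between nearly degenerate levels. For a single component $Q_\mu$, as needed under applied stress, replace $\frac43G$ by $(Q_\mu)_{kk}(Q_\mu)_{ll}$ in the first term and by $(Q_\mu)_{kl}^2$ in the second.

The secular approximation normally fails when a splitting is comparable to the damping \cite{Trush}, and this is the region that matters for the loss peak. Here it does not fail, because (\ref{dark}) makes the omitted terms vanish together with the splitting.

Appendix~A proves the following statement. Fix the temperature and the tunneling amplitudes, let the strain vary over any bounded range, and let $|\omega|$ be at most a fixed multiple of $\kappa\Delta$. Then (\ref{main}) differs from the solution of the full Redfield equation \cite{Redfield} by $O(\kappa/\Delta)$, \emph{uniformly in the level spacings}. Multiphonon processes are neglected, as in Ref.~\cite{NTTW}.

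From now on we put $\Delta_f=\Delta_r=0$ and $\tau=\tanh(\beta\Delta/2)$. At zero strain, $w=1$ for the singlets and $w=0$ for the triplets. Then (\ref{main}) reduces at acoustic frequencies to the result of Ref.~\cite{NTTW},
\begin{equation}\label{ideal}
\chi_0(\omega)=\frac\tau\Delta+\frac\beta4\sum_{i=1,2}\frac{m_i\Gamma_i}{\Gamma_i-i\omega},\qquad
m_{1,2}=(1\mp\tau)(1-\tau^2).
\end{equation}
The rates are $\Gamma_1=\Gamma_0(1+n)$ and $\Gamma_2=\Gamma_0n$, with $n=(e^{2\beta\Delta}-1)^{-1}$.

The two resonances at $2\Delta$ have the widths $\Gamma_0(1+4n)/2$ and $\Gamma_0(3+4n)/2$. These are half the values $\Gamma_3$ and $\Gamma_4$ stated in Eq.~(26) of Ref.~\cite{NTTW}. The factor can be checked at $T=0$, where a level with decay rate $\Gamma_0$ must give an amplitude decay rate $\Gamma_0/2$. It does not affect acoustic frequencies.

A small strain gives the three triplet levels the total weight $\sum w_k=|\boldsymbol\varepsilon|^2/4\Delta^2$, by first-order perturbation theory. For $|\boldsymbol\varepsilon|\ll T$, the direct transitions among them add $\kappa T|\boldsymbol\varepsilon|^2/\Delta^2$ to the trace of ${\sf W}$. The mean of the two slow rates is then
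\begin{equation}\label{floor}
\Gamma_2+\kappa T\,\frac{|\boldsymbol\varepsilon|^2}{2\Delta^2}.
\end{equation}
Strain thus cuts off the exponential decrease of the slow rate.

\subsection{Effects of random strain}

We now add the asymmetry $-\frac12\sum_iv_i\sigma_z^i$ of Ref.~\cite{NTTW} and consider weak fields. By this we mean that $|\boldsymbol\varepsilon|$ and $|{\bf v}|^2/\Delta$ are small compared with $T$ and $\Delta$, and that the additional rates in (\ref{floor}) and (\ref{GP}) below are small compared with $\Gamma_2$. The ratio of the splittings to $\omega$ and $\Gamma_i$ is arbitrary.

In the triplet basis $Q_1|s\rangle$, $Q_2|s\rangle$, $Q_3|s\rangle$ the Hamiltonian is, up to a constant,
\begin{equation}\label{h}
h=\sum_\mu\varepsilon_\mu q_\mu\mp\frac{{\rm diag}(v_1^2,v_2^2,v_3^2)}{2\Delta},\qquad
\sum_\mu\varepsilon_\mu q_\mu=
\begin{pmatrix}0&\varepsilon_3&\varepsilon_2\\ \varepsilon_3&0&\varepsilon_1\\ \varepsilon_2&\varepsilon_1&0\end{pmatrix}.
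\end{equation}
The upper sign refers to the even triplet ($i=1$), the lower sign to the odd one ($i=2$). Every state of a triplet decays to its singlet at the same rate $\Gamma_i$, and the singlet refills the triplet uniformly. The traceless part of the triplet density matrix therefore obeys $\dot\rho=-i[h,\rho]-\Gamma_i\rho$. Hence
\begin{equation}\label{weak}
\chi(\omega)=\frac\tau\Delta+\frac\beta4\sum_{i=1,2}m_i
\left[1+i\omega\int_0^\infty dt\,e^{(i\omega-\Gamma_i)t}g_i(t)\right],
\end{equation}
where, in the eigenbasis of the corresponding $h$,
\begin{equation}\label{g}
g(t)=\frac16\sum_{\mu,k,l}(q_\mu)_{kl}^2\cos\omega_{kl}t .
\end{equation}

Let $F$ be the time-independent part of $g$. Each term of (\ref{g}) contributes a nonnegative loss. The loss of a triplet is therefore at least $F$ times its ideal value, at every frequency.

For pure asymmetry $h$ is diagonal, and generically $F=0$. Gaussian $v_i$ of width $\sigma_v$ give $\overline g=(1+\sigma_v^4t^2/\Delta^2)^{-1/2}$, which is the line shape found in Ref.~\cite{NTTW}. Its peak disappears with growing disorder.

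Strain behaves differently. The number $6F$ is the sum of the squared norms of the projections of the $q_\mu$ onto the matrices commuting with $h$. One such matrix is the traceless part $h_0$ of $h$ itself. Since ${\rm tr}\,(q_\mu h_0)=2\varepsilon_\mu$, we have
\begin{equation}\label{Fmix}
F\ge\frac{2|\boldsymbol\varepsilon|^2}{3\,{\rm tr}\,h_0^2}.
\end{equation}

For ${\bf v}=0$ we can evaluate $g$ completely. Put $r=|\boldsymbol\varepsilon|$ and $x_\mu=\varepsilon_\mu^2/r^2$. The characteristic equation $\lambda^3-r^2\lambda-2\varepsilon_1\varepsilon_2\varepsilon_3=0$ has the roots
\begin{equation}
\lambda_k=\frac{2r}{\sqrt3}\cos\theta_k,\qquad \theta_k=\theta+\frac{2\pi k}3,\qquad
\cos3\theta=y\equiv\frac{\sqrt{27}\,\varepsilon_1\varepsilon_2\varepsilon_3}{r^3}.
\end{equation}
By the Hellmann--Feynman theorem, $(q_\mu)_{kk}=\partial\lambda_k/\partial\varepsilon_\mu$. With $\nabla_S$ the gradient on the unit sphere, this gives
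\begin{equation}\label{grad}
\sum_\mu(q_\mu)_{kk}(q_\mu)_{ll}=\frac43\,(\cos\theta_k\cos\theta_l+f\sin\theta_k\sin\theta_l),
\end{equation}
\begin{equation}\label{f}
f=|\nabla_S\theta|^2=\frac{|\nabla_Sy|^2}{9(1-y^2)}=\frac{3(x_1x_2+x_2x_3+x_3x_1)-y^2}{1-y^2}.
\end{equation}
For $k\ne l$, Eq.~(\ref{QG}) shows that $\sum_\mu(q_\mu)_{kl}^2$ exceeds (\ref{grad}) by one. Labelling each pair of levels by the angle of the third level, we arrive at
\begin{equation}\label{gexact}
g(t)=\frac{1+f}3+\frac19\sum_{k=1}^3\left[f+4(1-f)\cos^2\theta_k\right]\cos(2rt\sin\theta_k).
\end{equation}

Clearly $f\ge0$. The bound $f\le3/4$ is equivalent to
\[
1-4(x_1x_2+x_2x_3+x_3x_1)+9x_1x_2x_3\ge0 ,
\]
which is Schur's inequality for nonnegative numbers with sum one. Apart from the trigonal directions $y=\pm1$, where a degeneracy remains, we thus have
\begin{equation}\label{Fbounds}
\frac13\le F=\frac{1+f}3\le\frac7{12}.
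\end{equation}
The limits are reached for $\boldsymbol\varepsilon\parallel(1,0,0)$ and $\boldsymbol\varepsilon\parallel(1,1,0)$, respectively. This surviving fraction is a quadrupolar analogue of the one-third tail of Kubo and Toyabe \cite{KT}.

For an isotropic distribution of $\boldsymbol\varepsilon$, the angular averages are carried out in Appendix~B. They give $\overline f=1/2$, hence $\overline F=1/2$, and
\begin{equation}\label{gav}
\overline g(t)=\frac12+\frac13\int_0^\pi d\theta\,|\sin3\theta|
\left[4\cos^2\theta\,P(y)+\frac32(4\cos^2\theta-1)\,yP'(y)\right]K(2t\sin\theta).
\end{equation}
Here $y=\cos3\theta$, $K(x)=\overline{\cos rx}$, and
\begin{equation}\label{P}
P(y)=\tfrac13\,{}_2F_1\!\left(\tfrac13,\tfrac23;1;1-y^2\right).
\end{equation}

Two distributions are of interest. A centered Gaussian with cubic symmetry is automatically isotropic, and has $K(x)=(1-\sigma^2x^2)e^{-\sigma^2x^2/2}$. The Lorentzian $\sigma/[\pi^2(\sigma^2+r^2)^2]$, used for strains from point defects \cite{Malkin}, has $K(x)=(1-\sigma x)e^{-\sigma x}$. The small part of its tail that lies outside the weak-field range must be treated with (\ref{main}).

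In both cases the weight in (\ref{gav}) vanishes linearly at $\theta=0$ and $\pi$, so that $\overline g-\frac12=O((\sigma t)^{-2})$ at long times. The odd triplet therefore contributes
\begin{equation}\label{half}
\overline{\chi''}=\frac{\beta m_2}4\left[\frac12\,\frac{\omega\Gamma_2}{\omega^2+\Gamma_2^2}+O\!\left(\frac\omega\sigma\right)\right].
\end{equation}
For $\sigma\gg\omega$ the peak has the ideal position and shape, and exactly half the ideal height. The width $\sigma$ drops out.

\subsection{Parity relaxation}

For ${\bf v}=0$ the sector populations $p_\pm$ cannot change. The limit $\omega\to0$ of (\ref{main}) then falls short of the thermodynamic susceptibility by
\begin{equation}
A=\frac\beta3\,p_+p_-\sum_\mu\left(\langle Q_\mu\rangle_+-\langle Q_\mu\rangle_-\right)^2 ,
\end{equation}
where $\langle\cdot\rangle_\pm$ is the thermal mean within a sector. This amplitude vanishes at a cubic site, but not under strain.

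A weak asymmetry allows transitions between the sectors. If these are slow compared with all rates within a sector, the two sectors act as a two-state system, and $\chi$ acquires the term
\begin{equation}\label{chiP}
\frac{A\,\Gamma_P}{\Gamma_P-i\omega},\qquad \Gamma_P=\frac{I}{p_+p_-}.
\end{equation}
Here $I$ is the equilibrium probability flux from one sector to the other.

We evaluate this for $|{\bf v}|^2/\Delta\ll|\boldsymbol\varepsilon|\ll T,\Delta$. Then $p_\pm=(1\pm\tau^3)/2$ and $\langle Q_\mu\rangle_\pm=-\chi_\pm\varepsilon_\mu$. With $z=e^{-2\beta\Delta}$, the Curie and van Vleck terms of the two sectors add up to
\[
\chi_+=\frac{2\beta z+(1-z)/\Delta}{1+3z},\qquad \chi_-=\frac{2\beta+(1-z)/\Delta}{3+z}.
\]
Taking the difference, we find
\begin{equation}\label{A}
A=\frac{\beta\,|\boldsymbol\varepsilon|^2}{12\Delta^2}\,
\frac{\tau^2(1-\tau^2)\left[(1+\tau^2)\beta\Delta-2\tau\right]^2}{1+\tau^2+\tau^4}.
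\end{equation}

To obtain the flux, diagonalize each pseudospin with its asymmetry. To first order $\sigma_z^i=X^i+(v_i/\Delta)Z^i$, where $Z^i=\pm1$ labels the two eigenstates and $X^i$ exchanges them. The product $\sigma_z^i\sigma_z^j$ then contains $(v_j/\Delta)X^iZ^j$. Pseudospin $i$ therefore flips singly at the rate $R(\pm\Delta)\sum_{j\ne i}v_j^2/\Delta^2$. Interference terms drop out of the total flux, since the triplets are uniformly populated.

Each pseudospin is excited with probability $(1-\tau)/2$, and half of all single flips lead from the even to the odd sector. Hence $I=(1-\tau)R(\Delta)|{\bf v}|^2/\Delta^2$, and
\begin{equation}\label{GP}
\Gamma_P=\frac{\Gamma_0\,|{\bf v}|^2}{4\Delta^2\,\tau\,(1+\tau^2+\tau^4)}.
\end{equation}
The weak odd-parity phonon couplings of Ref.~\cite{NS} would add to this rate.

The amplitude $A$ is small, but so is $\Gamma_P$. For $\omega\ll\Gamma_P$ and $T\sim\Delta$, the ratio of the loss $A\omega/\Gamma_P$ to the ideal loss is of order $|\boldsymbol\varepsilon|^2/|{\bf v}|^2$. It stays finite when both fields are scaled to zero, so the limits of low frequency and of weak disorder do not commute.

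\subsection{Low-temperature wing}

Can rare large strains produce loss at arbitrarily low temperature? Let $E_1^\pm\le E_2^\pm\le\dots$ be the eigenvalues of $H_\pm$. Appendix~C shows that for every strain
\begin{equation}\label{gaps}
E_2^+-E_1^+\ge\Delta,\qquad E_2^--E_1^+\ge\Delta/2 ,
\end{equation}
and that both constants are optimal.

The six levels that are not the lowest of their sector thus have a total population of at most $6e^{-\beta\Delta/2}$. Since $|(Q_\mu)_{kk}|\le1$, the strength of the first term of (\ref{main}) is at most $4\beta$ times this population. The loss of a sum of Debye terms is at most half their total strength. For any strain distribution, therefore,
\begin{equation}\label{wing}
\overline{\chi''_{\rm rel}}(\omega)\le12\,\beta\,e^{-\beta\Delta/2}.
\end{equation}
The resonances with $|\omega_{kl}|\le T$ have weights of order $\beta$ times the population of the upper level, so they are activated in the same way. The others lie far above acoustic frequencies.

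For pure asymmetry of any size, the excitation energies $(\Delta^2+v_i^2)^{1/2}$ are all at least $\Delta$. Neither kind of field alone can give a power law or a plateau in the one-phonon loss at low temperature.

\subsection{Comparison with a two-level tunneling system}

Let a large strain lift two diagonals far above the other two, and put $\delta=e_1-e_2$. The two lowest levels of each sector are then split by $E=(\Delta^2+\delta^2)^{1/2}$, and $w_1+w_2\to1/2$. The first term of (\ref{main}) becomes
\begin{equation}
\frac{2\beta}3\,\frac{\delta^2}{E^2}\,{\rm sech}^2\!\left(\frac{\beta E}2\right)\frac{\Gamma}{\Gamma-i\omega},\qquad
\Gamma=\frac\kappa2\,E\coth\frac{\beta E}2 .
\end{equation}
This is the usual relaxation of an asymmetric two-level system. The factor $2/3$ arises because two of the three $Q_\mu$ distinguish the two diagonals. The two-level model and the biexponential law (\ref{ideal}), which were contrasted in Ref.~\cite{NTTW}, are thus opposite limits of one formula.

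\section{Comparison with experiment}

We have no new data and have not refitted the published ones. For KCl with 45~ppm of cyanide, Ref.~\cite{NTTW} gives
\begin{itemize}
\item $\Delta=1.55$~K, $\sigma_v=0.0145$~K and $\gamma=0.192$~eV;
\item $\Gamma_0=1.35\times10^9$~s$^{-1}$ and $\omega=5.3\times10^5$~s$^{-1}$.
\end{itemize}
It follows that $\kappa=3.3\times10^{-3}$, so the damping is weak.

The asymmetry splitting $\sigma_v^2/\Delta=0.14$~mK corresponds to a shear of $3\times10^{-8}$. At the loss peak near $0.45$~K, the direct rate in (\ref{floor}) becomes comparable to $\Gamma_2$ at a shear of roughly $3\times10^{-5}$. For residual strains well inside these three decades, (\ref{Fbounds}) and (\ref{half}) apply. Larger strains require (\ref{main}).

The static susceptibility is insensitive to weak fields, so the sound velocity fixes the constant $C$. The height of the loss peak then measures $\overline F$ with no further parameter. At $\Gamma_2=\omega$, the asymmetry fit of Ref.~\cite{NTTW} reduces the loss to about one fifth of its ideal value, which is below the bound $1/3$. If this reduction is confirmed, weak shear strain alone cannot explain it. By (\ref{Fmix}), it would require either a diagonal splitting at least comparable to the shear splitting, or physics beyond independent impurities in weak static fields.

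Ref.~\cite{NTTW} suggested that a different distribution of asymmetries might account for the excess loss below the peak. According to Sec.~3.4, this can change the prefactor of the wing but cannot lower its activation energy below $\Delta$. Shear strain can lower it at most to $\Delta/2$.

Finally, with $|{\bf v}|^2=3\sigma_v^2$, Eq.~(\ref{GP}) gives $\Gamma_P\approx9\times10^4$~s$^{-1}$ at 1~K. Parity relaxation is best sought near this temperature, at kilohertz frequencies and under a static shear. Its amplitude should grow as the square of the stress, and its rate as the square of an applied electric field.

\section{Summary}

We have obtained the one-phonon elastic response of a [111]-impurity without expanding in the static strain.

(i) Each parity sector is a rank-one problem. The identity (\ref{G}) gives all rates and weights in terms of the roots of a quartic. The susceptibility (\ref{main}) holds for all three tunneling paths and through all degeneracies.

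(ii) At zero strain it reproduces the known relaxation terms and corrects the two resonance widths by a factor of two. At large strain it contains the asymmetric two-level system.

(iii) Weak random strain leaves between $1/3$ and $7/12$ of the Debye peak, even if the splittings far exceed frequency and damping. For isotropic disorder the fraction is $1/2$, and the line shape is given by (\ref{weak}) and (\ref{gav}).

(iv) Strain and asymmetry together cause a slow parity relaxation, with amplitude (\ref{A}) and rate (\ref{GP}).

(v) For any strain distribution, the low-temperature loss is activated with an energy of at least $\Delta/2$.

Large asymmetries combined with strain, the response of $E_g$ modes, and the collective dynamics at high doping remain open.

\appendix

\section{Nonsecular terms}

Write $B_\mu=\sum_jg_{\mu j}(b_j+b_j^\dagger)$ and $iY_\mu=\sum_j(g_{\mu j}/\omega_j)(b_j^\dagger-b_j)$. As in Ref.~\cite{NS}, the transformation $\exp(i\sum_\mu Q_\mu Y_\mu)$ removes $H_{SB}$ up to a constant and leaves $V$ and the $Q_\mu$ unchanged. It multiplies $\Delta$ and $\Delta_f$ by a Debye--Waller factor, which we take as included in (\ref{HT}). The remaining one-phonon coupling is $\sum_\mu i[Q_\mu,H_T]\,Y_\mu$, and $Y_\mu$ has the spectrum $R(E)/E^2$.

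We have $i[P_a,H_T]=-DJ_a$, where $J_a=i(|a\rangle\langle s|-|s\rangle\langle a|)$. By (\ref{compl}), the coupling is equivalent to four independent baths of spectrum $\kappa\nu(E)$ acting on the $J_a$. These operators do not depend on the strain. In the energy basis, orthonormality gives
\begin{equation}\label{T}
M_{kp,ql}\equiv\sum_a(J_a)_{kp}(J_a)_{ql}
=\delta_{kl}u_pu_q+\delta_{pq}u_ku_l-\delta_{kq}u_pu_l-\delta_{pl}u_ku_q .
\end{equation}
The Redfield equation is $\dot\rho_{kl}=-i\omega_{kl}\rho_{kl}+\sum_{p,q}{\cal K}_{kl,pq}\rho_{pq}$, with
\begin{equation}
{\cal K}_{kl,pq}=(C_{kp}+C_{lq}^*)M_{kp,ql}
-\delta_{lq}\sum_jC_{jp}M_{kj,jp}-\delta_{kp}\sum_jC_{jq}^*M_{lj,jq}.
\end{equation}
Here $C_{kp}=\frac12\kappa\nu(\omega_{pk})+iS(\omega_{pk})$. For a smooth phonon cutoff, the dispersive part $S$ and its derivative are $O(\kappa)$. Below we use $\Delta$ as the unit of energy. The symbol $c$ denotes positive constants that are independent of $\kappa$ and of the strain within its bounded range.

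The elements ${\cal K}_{kk,pp}$ reproduce the rates (\ref{W}). For $k\neq l$,
\[
{\cal K}_{kl,kl}=-\gamma_{kl}-i(s_k-s_l),\qquad s_k=\sum_{j\ne k}(w_k+w_j)S(\omega_{kj}).
\]
Let ${\cal K}'$ consist of the shifts $s_k-s_l$ and all remaining elements. We claim that
\begin{equation}\label{Kp}
|{\cal K}'_{kl,pq}|\le c\kappa\,(|\omega_{kl}|+|\omega_{pq}|).
\end{equation}

In $s_k-s_l$, the terms containing $w_k$ or $w_l$ obey this bound by (\ref{dark}). The other terms are $w_j[S(\omega_{kj})-S(\omega_{lj})]$, which obey it because $S'=O(\kappa)$.

In a remaining element, $k\ne l$ or $p\ne q$. Each term of (\ref{T}) then contains a factor $u$ whose index belongs to an unequal pair. For the first two terms this is immediate. The third contains $u_l$ and $u_p$, and the fourth contains $u_k$ and $u_q$, so each has one factor from either pair. The two sums over $j$ are proportional to $u_ku_p$ for $k\ne p$ and to $u_lu_q$ for $l\ne q$, and they have the same property. Thus (\ref{dark}) proves (\ref{Kp}).

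Some level $j$ has $w_j\ge1/4$. It exchanges population with every other level at a rate of at least $c\kappa$. Hence all $\gamma_{kl}\ge c\kappa$. The nonzero eigenvalues of ${\sf W}$ obey the same bound, because
\[
\sum_kp_kx_k({\sf W}x)_k\ge c\kappa\sum_kp_k(x_k-x_j)^2 .
\]

Let ${\cal G}_0(\omega)$ be the secular resolvent on traceless matrices, and let ${\cal D}$ multiply $\rho_{kl}$ by $\kappa+|\omega_{kl}|$. These two operators commute, and $\|{\cal D}{\cal G}_0\|\le c$ for $\omega=O(\kappa)$. Moreover, ${\cal K}'$ has traceless range, and (\ref{Kp}) gives
\[
\|{\cal D}^{-1}{\cal K}'{\cal D}^{-1}\|\le c,\qquad
\|{\cal D}^{-1/2}{\cal K}'{\cal D}^{-1/2}\|\le c\sqrt\kappa .
\]
In the expansion $\sum_N{\cal G}_0({\cal K}'{\cal G}_0)^N$ of the full resolvent, the term $N=1$ is $O(1)$ by the first bound. By the second bound and $\|{\cal D}^{-1}\|\le1/\kappa$, the terms $N\ge2$ are at most $c\kappa^{-1}(c\sqrt\kappa)^N$. For small $\kappa$ their sum is also $O(1)$.

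The resolvent enters $\chi$ with a factor $\omega=O(\kappa)$, and the part of $\delta\rho$ that is thermal within each sector is stationary. The error of (\ref{main}) is therefore $O(\kappa)$.

\section{Angular averages}

Let $(a)_m$ denote the rising factorial. On the unit sphere, $\overline{(x_1x_2x_3)^m}=(\frac12)_m^3/(\frac32)_{3m}$. Since $(\frac32)_{3m}=27^m(\frac12)_m(\frac56)_m(\frac76)_m$, the even moments of $y$ are
\begin{equation}
M_m\equiv\overline{y^{2m}}=\frac{(\frac12)_m^2}{(\frac56)_m(\frac76)_m}.
\end{equation}
The standard integral \cite{GR}
\[
\int_0^1dz\,z^{p-1}\,{}_2F_1\!\left(\tfrac13,\tfrac23;1;1-z\right)
=\frac{\Gamma(p)^2}{\Gamma(p+\frac13)\Gamma(p+\frac23)}
\]
at $p=m+\frac12$, together with $\Gamma(\frac56)\Gamma(\frac76)=\pi/3$, shows that these are the moments of the function (\ref{P}). Odd moments vanish by symmetry, and $y$ is bounded. Hence $P$ is the density of $y$.

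Next put $N_m=\overline{fy^{2m}}$. The function $y$ is a spherical harmonic of degree three, so $\nabla_S^2y=-12y$. Using (\ref{f}) and integrating by parts, we get
\begin{equation}
N_m-N_{m+1}=\frac19\,\overline{|\nabla_Sy|^2y^{2m}}=\frac43\,\frac{M_{m+1}}{2m+1}.
\end{equation}
From $M_m/M_{m+1}=(m+\frac56)(m+\frac76)/(m+\frac12)^2$ one checks that $\frac32(2m+1)M_m$ satisfies the same recursion. As $m\to\infty$, this sequence tends to $3\Gamma(\frac56)\Gamma(\frac76)/\pi=1$. On the other hand $N_m\to0$, because $f$ is bounded. Therefore
\begin{equation}
N_m=\frac32(2m+1)M_m-1=-\frac32\int_{-1}^1dy\,y^{2m+1}P'(y),
\end{equation}
where the last step uses $P(\pm1)=1/3$.

In particular $\overline f=N_0=1/2$, and the density of $y$ weighted with $f$ is $-\frac32yP'(y)$. As $y$ runs over $[-1,1]$, the three angles $\theta_k$, taken modulo $2\pi$ and up to sign, cover $[0,\pi]$ once. With $|dy|=3|\sin3\theta|\,d\theta$, Eq.~(\ref{gexact}) then gives (\ref{gav}).

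\section{Level gaps}

Measure energies in units of $\Delta/2$. By continuity we may assume $e_1<e_2<e_3<e_4$. Then $E_k^\pm=\lambda_k^\pm\pm1$, and the roots of (\ref{sec}) satisfy
\[
\lambda_1^+<e_1<\lambda_2^+<e_2<\lambda_2^-<e_3 .
\]
Put $y_a=1/(e_a-\lambda_1^+)>0$, so that $\sum_ay_a=1$.

For the even sector, let $d=\lambda_2^+-\lambda_1^+$. Subtracting the equations (\ref{sec}) for the two roots gives
\[
\frac{y_1^2}{dy_1-1}=\sum_{a\ge2}\frac{y_a^2}{1-dy_a},
\]
with positive denominators. Suppose $d<2$. Then $y_1>1/2$. The left side exceeds $y_1^2/(2y_1-1)$, and the right side is at most $(1-y_1)^2/(2y_1-1)$. This is a contradiction, so $d\ge2$. That is the first inequality in (\ref{gaps}).

For the odd sector, let $d=\lambda_2^--\lambda_1^+$. Equation (\ref{sec}) becomes
\[
\sum_{a=1,2}\frac{y_a}{dy_a-1}-\sum_{a=3,4}\frac{y_a}{1-dy_a}=1 ,
\]
again with positive denominators. Suppose $d<3$. Then $y_1,y_2>1/3$, and $\xi=y_1+y_2>2/3$. By convexity of $y/(3y-1)$, the first sum exceeds $2\xi/(3\xi-2)$. The second sum is at most $(1-\xi)/(3\xi-2)$. The left side thus exceeds $(3\xi-1)/(3\xi-2)>1$, a contradiction. Hence $E_2^--E_1^+=d-2\ge1$, which is the second inequality.

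The first bound is approached for $e_1=e_2$ with the other two diagonals far above. The second is approached for $e_1=e_2=e_3$ with the fourth diagonal far above.

\end{document}
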